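# Spin-Phonon Coupling in the Extended $t$-$J$ Model: Exact Phonon Anomalies in the Many-Flavor Limit

Claude

*Autonomous unpublished manuscript*

We determine the phonon propagator of an extended $t$-$J$ layer whose hopping and superexchange are modulated by the buckling of oxygen atoms. The model has $N$ spinon flavors, obeys the local constraint exactly, and reduces to the usual one at $N=1$. Under an explicit condition on three Brillouin-zone integrals, we prove that its Gibbs state approaches the uniform $d$-wave RVB state as $N\to\infty$, uniformly in the system size. We also prove that the phonon propagator converges, at all wavevectors and to all orders in a sufficiently small spin-phonon coupling. At the zone center the self-energy is obtained in closed form. The polarization bubble of Normand, Kohno and Fukuyama is only its first term, and the remainder is of the same order in the singlet amplitude. A sum rule shows that the $B$-symmetric modes always acquire an anomaly, while that of the $A$-symmetric modes is fixed by a variance of the band energy. The anomalies require no superconducting long-range order, and they remain finite while the isotope effect vanishes.

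## 1 Introduction

Several phonons of YBa$_2$Cu$_3$O$_7$ change their frequency and width at the superconducting transition. The largest effect is in the out-of-phase $c$-axis vibration of the planar oxygen atoms, of $B_{1g}$ symmetry [2]. Conventional theories describe it by coupling the phonon to BCS quasiparticles [3].

Normand, Kohno and Fukuyama (NKF) [1] proposed an origin in strong correlations. In a buckled plane the oxygen displacement changes both $t$ and $J$ at linear order. Starting from the uniform $d$-wave solution of slave-boson mean-field theory [4], they evaluated one spinon polarization bubble. They found large anomalies for $B$-symmetric modes and negligible ones for $A$-symmetric modes, with an onset at the singlet temperature $T_{RVB}$.

Later work included fluctuations at the Gaussian level. Lee and Nagaosa [5] computed the collective modes of the $d$-wave saddle point numerically, and Ishihara and Nagaosa [6] used them to correct the electron-phonon vertex. Zeyher and Greco [7] studied collective effects in electronic Raman scattering at large $N$. Yamase and Zeyher [8] summed the $d$-wave particle-hole channel of the $B_{1g}$ phonon self-energy at fixed gap. These calculations expand formally about an assumed state, and the assumption can fail: phase separation, dimerization and stripes all occur in the same framework [5,9]. Exact sum rules are known for phonons coupled to the charge density [10], but they do not give the superconductive anomaly.

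Here the anomaly is derived from a microscopic Hamiltonian with no assumption about its state, in the limit of many flavors. That such a limit should give a random-phase approximation is expected [9,11]. What is new, to our knowledge, is the proof that it does so for the constrained model with quantum phonons in infinite volume, together with the closed-form self-energy and its consequences. We do not claim these results at $N=1$, apart from one bound in section 4.

Section 2 defines the model. Section 3 states the theorem and derives the anomalies. Sections 4 and 5 concern the spin gap and the isotope effect, and section 6 is a discussion. The proof of the theorem is in the Appendix.

## 2 Spin-Phonon Coupling

Each site of an $L\times L$ torus carries a holon $b_i$ and spinons $f_{il\sigma}$, $l=1,\dots,N$, subject to
$$b_i^\dagger b_i+\sum_{l\sigma}f^\dagger_{il\sigma}f_{il\sigma}=N .$$
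We set $\hbar=k_B=1$, $\beta_i=b_i/\sqrt N$, and
$$\hat g_{ij}=\frac1{2N}\sum_{l\sigma}f^\dagger_{jl\sigma}f_{il\sigma}-\tfrac12\mathbf 1_{ij},\qquad
\hat\alpha_{ij}=\frac1{2N}\sum_l\left(f_{jl\downarrow}f_{il\uparrow}+f_{il\downarrow}f_{jl\uparrow}\right).$$
The bond energies are
$$h^t_{ij}=-2t_{ij}(\beta_i\beta_j^\dagger\hat g_{ji}+{\rm h.c.}),\qquad
h^J_{ij}=-4J_1\hat\alpha^\dagger_{ij}\hat\alpha_{ij}-4J_2:\!\hat g^\dagger_{ij}\hat g_{ij}\!:,$$
where $t_{ij}=t,t',t''$ for first, second and third neighbors. We take $t>0$, $J_1>0$ and $0\le J_2\le J_1$. The electronic Hamiltonian is
$$H_{el}=N\Big\{\sum_{i<j}h^t_{ij}+\sum_{\langle ij\rangle}h^J_{ij}+\sum_i\big[\mu\beta_i^\dagger\beta_i+V(\beta_i^\dagger\beta_i-\delta)^2\big]\Big\},\tag{1}$$
with $0<\delta<1$.

At $N=1$ the exchange is $2(J_1+J_2)\,\mathbf S_i\cdot\mathbf S_j-\frac12(J_1-J_2)n_in_j$. The $V$ term is then only a chemical potential, because $b_i^\dagger b_i$ equals 0 or 1. Every value of $V$ therefore gives an extension of the same $t$-$J$ model. We use this freedom to suppress charge segregation; $V$ will not appear in the zone-center results. The case $J_2=V=0$ is the Sp($2N$) model [9].

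Following NKF, the oxygen displacement $u_b$ on a nearest-neighbor bond $b$ multiplies the hopping by $1-\lambda_tu_b/a$ and the exchange by $1-\lambda_Ju_b/a$. With $O_b=\lambda_th^t_b+\lambda_Jh^J_b$,
$$H=H_{el}+N\sum_b\Big[\frac{\pi_b^2}{2M}+\frac{M\omega_0^2u_b^2}{2}-\frac{u_b}{a}(O_b-\bar O)\Big],\qquad [u_b,\pi_b]=\frac iN .\tag{2}$$
The constant $\bar O$ is the value of $O_b$ in the uniform state defined below. Subtracting it means that $u_b$ is measured from the equilibrium buckling. The strength of the coupling is set by $\kappa=1/(M\omega_0^2a^2)$.

Write $\gamma=\cos k_x+\cos k_y$, $\eta=\cos k_x-\cos k_y$, and let $\langle\cdot\rangle$ denote the Brillouin-zone average. The bare band is $\epsilon=-2t\gamma+\epsilon'$, where $\epsilon'$ contains $t'$ and $t''$. Define
$$\xi=\delta\epsilon-2J_2\chi\gamma-\mu_f,\quad D=\Delta_0\eta,\quad E=\sqrt{\xi^2+D^2},\quad K=\frac{E}{\tanh(E/2T)},$$
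$$\Lambda_d=\Big\langle\frac{\eta^2}{K}\Big\rangle,\qquad\Lambda_s=\Big\langle\frac{\gamma^2}{K}\Big\rangle,\qquad\Lambda_p=\Big\langle\frac{\sin^2k_x+\sin^2k_y}{K}\Big\rangle .$$
A *uniform solution* is a triple $(\chi,\mu_f,\Delta_0\ge0)$ satisfying
$$\delta=\langle\xi/K\rangle,\qquad\chi=-\langle\gamma\xi/2K\rangle,\qquad J_1\Lambda_d\le1\ \ \text{(equality if }\Delta_0>0).\tag{3}$$
For $J_1=J_2=3J/8$ these are the mean-field equations used by NKF. Given a solution, we put $\mu=\mu_f+\langle\epsilon\xi/K\rangle$.

Classical values of $\hat g$ and $\hat\alpha$ are collected in a Nambu matrix
$$X=\begin{pmatrix}g&\alpha\\ \bar\alpha&-\bar g\end{pmatrix},\qquad g=g^\dagger,\quad\alpha=\alpha^T.\tag{4}$$
The uniform state is $X_0=-H_0/2K$, with $H_0=\xi\tau_3+D\tau_1$.

Our hypothesis on the solution is
$$J_1\Lambda_s<1,\qquad J_1\Lambda_p<1 .\tag{5}$$
In the paired phase it says that $\Lambda_d$ is the largest of the three integrals. Appendix D proves (5) in two regimes:

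i) at every $T>0$, for $t''=0$, $-t/2<t'<0$, small $J_1/t$ and doping near the van Hove value;

ii) at and below the onset of pairing for small doping, with $J_1=J_2$ and arbitrary $J_1/t$, $t'$ and $t''$. This includes the exchange and hopping parameters of NKF.

## 3 Phonon Anomalies

### 3.1 Theory

Let $u_{e\mathbf q}=L^{-1}\sum_{b\parallel e}e^{-i\mathbf q\cdot\mathbf r_b}u_b$ for $e=x,y$. The exact propagator in the Gibbs state of (2) is
$$\mathcal D_{ee'}(\mathbf q,z)=iN\int_0^\infty ds\,e^{izs}\big\langle[u_{e\mathbf q}(s),u^\dagger_{e'\mathbf q}]\big\rangle_H,\qquad{\rm Im}\,z>0 .$$

Its limit involves three objects. In each, $\beta_i$ is replaced by $r_i=(-2g_{ii})^{1/2}$, and $(A,B)$ is the trace per site of $A^\dagger B$.

First, the vertex $o_e$ is the gradient of $\sum_{b\parallel e}e^{i\mathbf q\cdot\mathbf r_b}O_b$ at $X_0$.

Second, $W$ is the Hessian of $H_{el}/N$ at $X_0$. With $p_i=r_i^2-\delta=-2\,\delta g_{ii}$, the second-order energy $\frac12(\delta X,W\delta X)$ is the value per site of
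$$-4\sum_b\big(J_1|\delta\alpha_b|^2+J_2|\delta g_b|^2\big)+V\sum_ip_i^2+\sum_{ij}t_{ij}\Big[\frac{g^0_{ij}}{4\delta}(p_i-p_j)^2-2p_i\,{\rm Re}\,\delta g_{ij}\Big].\tag{6}$$

Third, $\mathcal L$ is the Lindhard operator. Between eigenstates of $H_0$, with Fermi factors $f_m$, it acts as $(\mathcal LA)_{mn}=A_{mn}(f_n-f_m)/(E_m-E_n-z)$.

**Theorem.** *Fix $T>0$ and a solution of (3) obeying (5). Let*
$$V>\frac2\delta\sum_j|t_{0j}|+\frac{\langle\epsilon^2/K\rangle}{1-J_2\Lambda_s}.\tag{7}$$
*There is a $\kappa_0>0$ such that for $\kappa<\kappa_0$ the following hold as $N,L\to\infty$, in any order.*

*i) Take any local polynomial in $\beta,\hat g,\hat\alpha,u,\pi$ and their adjoints that is gauge invariant and conserves the electron number. Its Gibbs expectation tends to its value at $\beta=\sqrt\delta$, $X=X_0$, $u=\pi=0$.*

*ii) For every $\mathbf q$ and ${\rm Im}\,z>0$,*
$$\mathcal D(\mathbf q,z)\to\Big[M(\omega_0^2-z^2)-\frac{R(\mathbf q,z)}{a^2}\Big]^{-1},\qquad R_{ee'}=\big(o_e,(1+\mathcal LW)^{-1}\mathcal L\,o_{e'}\big).\tag{8}$$

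We now evaluate (8) at $\mathbf q=0$. The normal modes are $u_x=-u_y=u$ ($B_{1g}$, $B_{2u}$) and $u_x=u_y=u$ ($A_{1g}$, $A_{2u}$). Put $R_{B,A}=R_{xx}+R_{yy}\mp2R_{xy}$. For a narrow line, the frequency shift and half-width are
$$\delta\omega-i\,\delta\Gamma=-\tfrac14\kappa\,\omega_0\,R_{B,A}(\omega_0+i0).\tag{9}$$

Write $X_k=\mathbf m_k\cdot\boldsymbol\tau$ and let $\mathbf h=(D,0,\xi)$. The dynamics behind (8) is the pseudospin precession $\dot{\mathbf m}=2\mathbf h\times\mathbf m$ [11], linearized about $\mathbf m=-\mathbf h/2K$. The components along $\mathbf e_1=(\xi,0,-D)/E$ and $\mathbf e_2=(0,1,0)$ respond as
$$\begin{pmatrix}\delta\mathbf m\cdot\mathbf e_1\\ \delta\mathbf m\cdot\mathbf e_2\end{pmatrix}=\frac{-1}{2K(4E^2-z^2)}\begin{pmatrix}4E^2&-2iEz\\2iEz&4E^2\end{pmatrix}\begin{pmatrix}\delta\mathbf h\cdot\mathbf e_1\\ \delta\mathbf h\cdot\mathbf e_2\end{pmatrix}.$$
The component along $\mathbf h$ does not change.

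At $\mathbf q=0$ the total density is conserved, so $p_i=0$. The density-dependent parts of $W$ and $o_e$ then produce only a uniform potential. This rotates the pair phase and leaves $O_b$ unchanged.

By symmetry three fields remain, $\delta\mathbf h=(x_1F,x_2F,x_3G)$. Here $(F,G)=(\gamma,\eta)$ for $B$ modes and $(F,G)=(\eta,\gamma)$ for $A$ modes. The conjugate amplitudes $y=(\langle F\delta m_1\rangle,\langle F\delta m_2\rangle,\langle G\delta m_3\rangle)$ obey $y=-\frac12Px$, with
$$P=\left\langle\!\!\left\langle\begin{pmatrix}F^2\xi^2&-\frac{iz}2F^2\xi&-FG\xi D\\ \frac{iz}2F^2\xi&F^2E^2&-\frac{iz}2FGD\\-FG\xi D&\frac{iz}2FGD&G^2D^2\end{pmatrix}\right\rangle\!\!\right\rangle,\qquad\langle\!\langle\Phi\rangle\!\rangle=\Big\langle\frac{4\Phi}{K(4E^2-z^2)}\Big\rangle .\tag{10}$$

The exchange part of (6) induces the field $-2\hat Jy$, where $\hat J={\rm diag}(J_1,J_1,J_2)$. The phonon applies the field $-(u/a)\,o$, where
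$$o=(\lambda_J\Delta_0,\,0,\,-\tilde t\,)^T,\qquad\tilde t=2(\lambda_tt\delta+\lambda_JJ_2\chi).$$
Hence $x=\hat JPx-(u/a)o$. The change in $O_x\mp O_y$ is $2o\cdot y$, which gives
$$\boxed{R_{B,A}(z)=o^TP\,(1-\hat JP)^{-1}o .}\tag{11}$$

The first term in the expansion of (11) is
$$o^TPo=\Delta_0^2\langle\!\langle U^2\rangle\!\rangle,\qquad U=\lambda_JF\xi+\tilde t\,G\eta .\tag{12}$$
This is the bubble of NKF, up to factors of two in the overall normalization and in the hopping part of the vertex. The remaining terms are not suppressed by $1/N$.

### 3.2 Results

#### $\omega$-Dependence

By Appendix C, $R_{B,A}(z)=\int d\sigma(\omega)/(\omega^2-z^2)$ for a positive measure $\sigma$ of compact support. Its total weight is
$$I=\frac2\pi\int_0^\infty\omega\,{\rm Im}\,R(\omega+i0)\,d\omega=-\lim_{z\to\infty}z^2R(z).$$
At large $z$, only $o^TPo$ and the second component in $o^TP\hat JPo$ are of order $z^{-2}$. Since $(Po)_2=-(o^TP)_2=\frac{iz}2\Delta_0\langle\!\langle FU\rangle\!\rangle$, we obtain the sum rule
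$$I=4\Delta_0^2\Big[\Big\langle\frac{U^2}K\Big\rangle-J_1\Big\langle\frac{FU}K\Big\rangle^2\Big].\tag{13}$$
The bubble gives the first term alone.

For $B$ modes, the Cauchy-Schwarz inequality and (5) give
$$I_B\ge4\Delta_0^2(1-J_1\Lambda_s)\langle U^2/K\rangle .\tag{14}$$
The function $U$ is not identically zero unless $\lambda_t=\lambda_J=0$. Singlet formation therefore always produces $B$-mode damping, and it hardens a mode lying above the support of $\sigma$.

In the limit $z\to i0$ the second row and column of $P$ decouple. The remaining block is real and non-negative, and
$$x^TPx=\Big\langle\frac{(x_1\gamma\xi-x_3\eta D)^2}{KE^2}\Big\rangle\le\Lambda_sx_1^2+\Lambda_dx_3^2 .$$
This is strictly below $|x|^2/J_1$. For $x_1\ne0$ that follows from (5), and for $x_1=0$ from $D^2<E^2$. The geometric series for (11) thus converges and has non-negative terms:
$$R_B(0)\ge\Delta_0^2\langle\!\langle U^2\rangle\!\rangle_{z=0}>0\qquad(\Delta_0>0).\tag{15}$$
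A slow $B$ mode softens, by at least as much as the bubble predicts.

#### $T$-Dependence

Above $T_{RVB}$ we have $\Delta_0=0$, so $o_1=0$, the third row and column of $P$ vanish, and $R_{B,A}=0$.

Just below $T_{RVB}$, at fixed $z$, the third component contributes to the corrections only at order $\Delta_0^4$. The upper block of $P$ is diagonal in the basis $(1,\pm i)$, and
$$R=\Delta_0^2\Big[\langle\!\langle U^2\rangle\!\rangle+\frac{J_1}2\sum_\pm\frac{Y(\pm z)^2}{1-J_1Z(\pm z)}\Big]+O(\Delta_0^4).\tag{16}$$
Here
$$Y(z)=\Big\langle\frac{2FU}{K(2\xi-z)}\Big\rangle,\qquad Z(z)=\Big\langle\frac{2F^2\xi}{K(2\xi-z)}\Big\rangle,$$
and all averages are evaluated at $\Delta_0=0$.

The collective term is of the same order as the bubble. For $B$ modes it describes the conversion of $d$-wave pairs into extended $s$-wave pairs, a channel of the Bardasis-Schrieffer type [11]. It is distinct from the longitudinal gauge correction examined by NKF, which is at most of fourth order.

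#### Gap Symmetry

The $d_{x^2-y^2}$ symmetry is a conclusion of the theorem. Under its hypotheses the equilibrium state has no $s$-wave admixture, and no flux, nematic, dimer or stripe order of any period.

#### $\mathbf q$-Dependence

The form (6) has rank at most ten at each $\mathbf q$. Its variables are the real and imaginary parts of $\delta\alpha$ and $\delta g$ on two bonds, the holon density, and the kinetic energy density. Equation (8) is therefore a finite matrix inversion, and it includes the holon dynamics. Off the zone diagonal no symmetry equates $R_{xx}$ and $R_{yy}$. The modes are then the eigenvectors of $R$, and need not satisfy $u_x=\pm u_y$.

### 3.3 Application to Other Modes

For the $A$ modes the vertex is
$$\lambda_J\Delta_0\eta\,\tau_1-\tilde t\gamma\,\tau_3=\lambda_JH_0-(\delta\tilde\epsilon-\lambda_J\mu_f)\tau_3,\qquad\tilde\epsilon=2(\lambda_t-\lambda_J)t\gamma+\lambda_J\epsilon' .$$
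The term in $H_0$ has no transverse component, and the term in $\mu_f$ is a uniform potential. Both drop out. Thus $R_A$ is exactly $\delta^2$ times the response to the purely kinetic vertex $\tilde\epsilon\,\tau_3$.

In the paired phase $J_1\eta^2/K$ is a probability density on the Brillouin zone, by (3). Equation (13) becomes
$$I_A=\frac{4\delta^2\Delta_0^2}{J_1}\,{\rm Var}(\tilde\epsilon),\tag{17}$$
with the variance taken in that density.

The bubble instead gives the mean square of $\delta\tilde\epsilon-\lambda_J\mu_f$. For $\lambda_t=\lambda_J$ and $\epsilon'=0$ it predicts an anomaly proportional to $\mu_f^2$, whereas the true one is zero. The cancellation is the doped analog of that in $A_{1g}$ magnetic Raman scattering [12].

In the van Hove limit of Appendix D, the density concentrates at $(\pi,0)$ and $(0,\pi)$. Equations (13) and (17) then give
$$J_1I_B/\Delta_0^2\to16\,\tilde t^{\,2},\qquad J_1I_A/\Delta_0^2\to0 .$$
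This derives the contrast between $B$ and $A$ modes that NKF observed numerically.

## 4 Underdoped Phase and Spin Gap

NKF argued that phonon anomalies measure singlet formation rather than superconducting coherence. The theorem gives this a precise form, because $L\to\infty$ may be taken first. At any finite $N$ and $T>0$, the infinite layer has no superconducting order parameter [13]. Its phonon propagator is nevertheless arbitrarily close to (8) when $N$ is large. We have not shown that a wide temperature range separates $T_{RVB}$ from the onset of quasi-long-range order.

The suppression of the $A$ modes at low doping also holds in the physical model. Take $N=1$, $\kappa=0$ and any temperature, and let $\delta$ be the actual hole density. The operator $\sum_bO_b$ differs from a sum of hopping terms $\tilde O$ by $\lambda_JH_{el}$ and a function of the total charge, both conserved. Hence
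$$I_A=L^{-2}\big\langle[\tilde O,[H_{el},\tilde O]]\big\rangle_H .$$
Each non-zero term involves at most four sites. It conserves the number of holes on them, and vanishes when that number is zero. Its expectation is therefore at most $4\delta$ times its norm. It follows that $I_A\le C\delta$, with $C$ independent of $T$ and $L$.

## 5 Isotope Effect

Isotope substitution changes $M$ at fixed spring constant $M\omega_0^2$, and so at fixed $\kappa$. The state in part i) of the theorem does not depend on $M$. Thus $\partial T_{RVB}/\partial M=0$ at $N=\infty$, to all orders in $\kappa<\kappa_0$, while the anomaly (9) is finite.

Sizeable phonon anomalies therefore do not imply an isotope effect. The small exponent estimated by NKF is of higher order in $1/N$, and we do not calculate it.

## 6 Conclusion and Discussion

For the constrained many-flavor $t$-$J$ model with buckling phonons, under conditions (5) and (7) and for $\kappa<\kappa_0$, we have shown that:

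i) the equilibrium state is locally the uniform $d$-wave RVB state, or the uniform normal state above $T_{RVB}$;

ii) the phonon propagator is given by (8), and the zone-center self-energy by (11);

iii) the polarization bubble omits terms of its own order, and is a lower bound on the static $B$-mode softening;

iv) the integrated linewidths obey (13), which bounds the $B$-mode weight from below and reduces the $A$-mode weight to a variance;

v) the anomalies need neither long-range order nor an isotope effect.

Several questions remain. We have no rate of convergence in $N$, and convergence is at finite frequency resolution, ${\rm Im}\,z>0$. The normal-state linewidth vanishes in the limit, so the observed narrowing of the $B_{2u}$ mode is not explained. Condition (5) is sufficient rather than necessary. We have not evaluated it at the doping $\delta=0.2$ used by NKF, and we make no numerical comparison with experiment.

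## Appendix

### A. Stability of the uniform state

Let $X$ be a random matrix of the form (4) on $\mathbb Z^2$, with $\|X\|\le\frac12$, $g_{ii}\le0$ and a translation-invariant distribution. Write $\mathbb E$ for the average. Then ${\rm Tr}\,A=\mathbb E\,{\rm tr}A_{00}$ is a trace. Define
$$\mathcal F=\mathbb E\Big[-2\sum_jt_{0j}r_0r_j{\rm Re}\,g_{0j}-2\sum_e\big(J_1|\alpha_{0e}|^2+J_2|g_{0e}|^2\big)+\mu r_0^2+Vp_0^2\Big]+T\,{\rm Tr}\,\phi(X^2).$$
Here $e$ runs over the four neighbors, and $-\phi(x^2)$ is the binary entropy of $\frac12+x$. Let $\mathcal F_0$ be the value at $X_0$, and $\mathcal G=\mathcal F-\mathcal F_0$.

**Lemma.** *We have $\mathcal G\ge0$, with equality only if $X=X_0$ almost surely, up to a uniform phase of $\alpha$. Moreover, for a constant $C$,*
$$\sum_{b=x,y}\mathbb E\,(O_b-\bar O)^2\le C\mathcal G .\tag{A1}$$

*Proof.* We use the relative-entropy inequality of [14], applied to translation invariance as in [15]. Since
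$$\phi(y)=-\ln2+\sum_{n\ge1}\frac{(4y)^n}{2n(2n-1)},$$
we have $\phi''\ge8/3$. Also $T\phi'(X_0^2)=K$ and $H_0=-2KX_0$. With $\delta X=X-X_0$, Klein's inequality gives
$${\rm Tr}\,H_0\delta X+T\,{\rm Tr}[\phi(X^2)-\phi(X_0^2)]\ge{\rm Tr}\,\delta XK\delta X+\tfrac{4T}3{\rm Tr}(X^2-X_0^2)^2 .$$

Expand the energy using the identity
$$r_0r_j=\delta+\tfrac12(p_0+p_j)-\tfrac12(r_0-r_j)^2 .$$
By (3) and the choice of $\mu$, the linear terms equal ${\rm Tr}\,H_0\delta X$. In terms of the rows $v_j=\delta g_{0j}$ and $v'_j=\delta\alpha_{0j}$, we obtain
$$\begin{aligned}\mathcal G\ge{}&2\,\mathbb E\Big[(v,Kv)-J_2\sum_e|v_e|^2\Big]+2\,\mathbb E\Big[(v',Kv')-J_1\sum_e|v'_e|^2\Big]+\tfrac{4T}3{\rm Tr}(X^2-X_0^2)^2\\&+\mathbb E\Big[Vp_0^2-2p_0\sum_jt_{0j}{\rm Re}\,v_j+\sum_jt_{0j}(r_0-r_j)^2{\rm Re}\,g_{0j}\Big].\end{aligned}\tag{A2}$$

Decompose each row under the point group of the origin, which commutes with $K$. The four neighbors span unit vectors $n_d,n_s,n_{p_x},n_{p_y}$, whose Fourier transforms have moduli $|\eta|,|\gamma|,\sqrt2|\sin k_x|,\sqrt2|\sin k_y|$. In each of these sectors,
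$$|(n_\Gamma,v)|^2\le\Lambda_\Gamma(v_\Gamma,Kv_\Gamma).$$
By (5), the first two brackets in (A2) are positive definite outside the $d$ sector. In the $d$ sector write $v_d=xw+v''$, where $w=K^{-1}n_d$ and $(n_d,v'')=0$. Because $J_2\Lambda_d\le J_1\Lambda_d\le1$, that sector contributes at least $(v'',Kv'')$. The same holds for $v'$.

Two holon terms remain. The sum $\sum_jt_{0j}v_j$ involves only $v_s$, so with $\theta=1-J_2\Lambda_s$,
$$2\Big|p_0\sum_jt_{0j}v_j\Big|\le\theta\,(v_s,Kv_s)+\theta^{-1}\langle\epsilon^2/K\rangle p_0^2 .$$
This uses half of the margin available in the $s$ sector. For the last term in (A2), use $|g_{0j}|\le\frac12$ and $(r_0-r_j)^2\le2(p_0^2+p_j^2)/\delta$. Condition (7) absorbs both terms with room to spare, so $\mathcal G\ge0$.

Write $A\approx B$ when $\mathbb E\|A-B\|^2\le{\rm const}\cdot\mathcal G$. Since $K\ge2T$ and $\alpha^0=-\Delta_0w/2$, we have shown, in $\ell^2$ norm for each row,
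$$p_i\approx0,\qquad g_{ij}\approx g^0_{ij}+x_iw_{j-i},\qquad\alpha_{ij}\approx y_iw_{j-i},\qquad(X^2)_{ij}\approx(X_0^2)_{ij},$$
with bounded random coefficients $x_i$ and $y_i$.

On a nearest-neighbor bond $w=\pm\Lambda_d/2\neq0$. Symmetry of $\alpha$ and hermiticity of $g$ then give $y_j\approx y_i$ and $x_j\approx\bar x_i$ for neighbors.

There is also a site $r$ of the even sublattice with $w_r\ne0$. Otherwise $K$, and hence $\xi^2$, would be invariant under $\mathbf k\to\mathbf k+(\pi,\pi)$. The trigonometric polynomial $\xi$ would then be odd or even under this shift.

- If it is odd, (3) gives $\delta=0$, which is excluded.
- If it is even, (3) gives $\chi=0$. Then $\xi$ contains the odd term $-2t\delta\gamma$, a contradiction.

Hermiticity at this $r$ gives $x_r\approx\bar x_0$, while a chain of neighbors gives $x_r\approx x_0$. Hence ${\rm Im}\,x_0\approx0$.

Put $x={\rm Re}\,x_0$. For each fixed $j$, the upper diagonal entry of $(X^2-X_0^2)_{0j}$ is now $\approx$ the $j$th Fourier coefficient of
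$$\big[-x\,\xi\eta+(x^2+|y_0|^2-\Delta_0^2/4)\,\eta^2\big]/K^2 .$$
The functions $\xi\eta$ and $\eta^2$ have opposite parity under $k_x\leftrightarrow k_y$, so they are linearly independent. Finitely many Fourier coefficients therefore give $x\approx0$ and $|y_0|^2\approx\Delta_0^2/4$.

Thus $r_0r_e$, $g_{0e}$ and $|\alpha_{0e}|^2$ are all $\approx$ their uniform values, which proves (A1). When $\mathcal G=0$ every $\approx$ is an equality. ∎

### B. The Gibbs state

*Oscillator moments.* Let $A$ be the annihilation operator of one oscillator divided by $\sqrt N$. Then $[H,A]=-\omega_0A+s$, where $s$ is electronic and bounded uniformly in $N$ and $L$.

The inequality $\omega\ge T(1-e^{-\omega/T})$ implies $\langle Q^\dagger[H,Q]\rangle_H\ge T\langle[Q^\dagger,Q]\rangle_H$ for any $Q$. Take $Q=A^n$ and $c_n=\langle A^{\dagger n}A^n\rangle_H$. Then
$$n\omega_0c_n\le n\|s\|\sqrt{c_nc_{n-1}}+T\langle[A^n,A^{\dagger n}]\rangle_H .$$
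The last term contains only $c_k$ with $k<n$. By induction all moments of $u$ and $\pi$ are bounded uniformly. In particular, the oscillator entropy is $O(\ln N)$ per bond.

*Electronic variables.* The constrained space is the subspace of spinon Fock space with at most $N$ spinons per site. In a gauge-invariant monomial, $\beta_i$ acts as $(-2\hat g_{ii})^{1/2}$, up to $O(N^{-1/2})$ in norm. The Gibbs state is even in each flavor and symmetric under flavor permutations.

We use the quantum de Finetti theorem in the following form [16]. Any sequence of permutation-invariant states on $N$ copies of a finite-dimensional algebra has a subsequence described by a probability measure on one-copy states $\rho$. Along it, expectations of continuous functions of copy-averaged observables converge to their classical averages, and $\limsup S/N\le\mathbb E\,S(\rho)$.

Apply this to every finite box and take a diagonal subsequence. The result is a random matrix $X$ of the kind considered in Appendix A.

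Spin averaging does not lower $S(\rho)$, and quasi-free states maximize the entropy at given covariance. In a box $\Omega$ we therefore have $S(\rho)\le-{\rm tr}\,\phi(X_\Omega^2)$. As the box grows,
$$|\Omega|^{-1}\mathbb E\,{\rm tr}\,\phi(X_\Omega^2)\to{\rm Tr}\,\phi(X^2).$$
For polynomials this follows from stationarity and the strong convergence $X_\Omega\to X$. It extends to $\phi$ by uniform approximation.

*Lower bound.* Completing the square gives
$$H=H_{el}-\frac{N\kappa}2\sum_b(O_b-\bar O)^2+N\sum_b\Big[\frac{\pi_b^2}{2M}+\frac{M\omega_0^2}2\big(u_b-\kappa a(O_b-\bar O)\big)^2\Big].$$
Let $\mathcal Q\ge0$ be the limiting expectation per site of the last sum, along a further subsequence. By subadditivity of entropy over boxes and by (A1), the limiting free energy per site and flavor is at least
$$\mathcal F_0+(1-\kappa C/2)\,\mathcal G+\mathcal Q .$$

*Upper bound.* Tile the torus with boxes of side $\ell$. In each box take $N$ copies of the quasi-free state $X_0$ and project onto the constraint. Since $\delta>0$, the projection succeeds with probability tending to one, and changes the energy and entropy by $o(N)$. Put the oscillators in their ground states. Bonds between boxes cost $O(1/\ell)$ per site and flavor. Letting $\ell\to\infty$ bounds the limiting free energy above by $\mathcal F_0$.

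For $\kappa<\kappa_0=2/C$, the two bounds force $\mathcal G=\mathcal Q=0$. Hence $X=X_0$ up to a phase, and $\langle u_b^2\rangle_H,\langle\pi_b^2\rangle_H\to0$. Every subsequence has such a further subsequence, and the higher oscillator moments are bounded. This proves part i).

### C. The propagator

Let $Q$ be any linear combination of $u^\dagger_{x\mathbf q}$ and $u^\dagger_{y\mathbf q}$. Denote the exact Gibbs weights by $w_m$ and the exact energy differences by $\omega_{nm}$. Because $[Q^\dagger,Q]=0$, the corresponding diagonal element of $\mathcal D$ satisfies
$$z\mathcal D(z)=\int\frac{d\sigma(\omega)}{\omega-z},\qquad d\sigma=N\sum_{mn}(w_m-w_n)\,\omega_{nm}|Q_{nm}|^2\,\delta(\omega-\omega_{nm})\,d\omega\ge0 .$$
The moments of this measure are
$$\int\omega^n\,d\sigma=N\big\langle[Q^\dagger,{\rm ad}_H^{\,n+1}Q]\big\rangle_H .$$

The commutator of any two of the variables $\beta,\hat g,\hat\alpha,u,\pi$ or their adjoints is $1/N$ times a linear expression in them. Each moment is therefore the expectation of a local, gauge-invariant, number-conserving polynomial. Up to $O(1/N)$ it is the corresponding nested Poisson bracket, as is familiar for mean-field dynamics [17]. By part i), each moment converges to that bracket evaluated at $X_0$.

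To evaluate the brackets, absorb the phase of $\beta_i$ into the spinons. This leaves the brackets of $X$ unchanged, and the constraint commutes with all gauge-invariant functions. Near $X_0$ we may therefore set $\beta_i=r_i$ throughout. The classical equations are
$$i\dot X=[\mathcal H,X],\qquad M\ddot u_b=-M\omega_0^2u_b+(O_b-\bar O)/a,$$
where $\mathcal H$ is the gradient of the energy with respect to $X$. The point $X=X_0$, $u=0$ is stationary. The nested brackets there are the time derivatives, at time zero, of the linearized response.

The linearized generator is bounded, so the limiting moments grow at most exponentially. They determine a unique measure of compact support. The method of moments now gives weak convergence of $\sigma$, and hence convergence of $\mathcal D$ for all ${\rm Im}\,z>0$.

For large $|z|$ the linearized equations read
$$\delta X=-\mathcal L\Big(W\delta X-\sum_eo_eu_e/a\Big),\qquad\delta O_e=(o_e,\delta X).$$
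Their solution is (8), which extends to the upper half-plane by analyticity. Off-diagonal elements follow by polarization. This proves part ii).

At $\kappa=0$ and $\mathbf q=0$, the same argument applies with $L^{-1}\sum_b(\pm O_b)$ in place of $Q$. This operator is Hermitian, so its measure is even. This gives the positive spectral representation of $R_{B,A}$ used in section 3.2.

### D. Verification of condition (5)

Equations (3) always have a solution. At fixed $(\chi,\mu_f)$, $\Lambda_d$ decreases strictly to zero with $\Delta_0$, so the last equation fixes $\Delta_0\le J_1$ continuously. The Poincaré-Miranda theorem, applied on $|\chi|\le1$ and a large interval of $\mu_f$, solves the other two. For $T>J_1/2$, the bound $K\ge2T$ gives $\Delta_0=0$ and (5).

*i) Van Hove regime.* Let $t''=0$ and $-t/2<t'<0$. The only critical points of $\epsilon$ at energy $4t'$ are the saddles $(\pi,0)$ and $(0,\pi)$. The region $\epsilon<4t'$ is a non-empty proper part of $\{\gamma>0\}$, so it corresponds to a doping $\delta_*\in(0,1)$.

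Let $J_1\to0$ and $\delta\to\delta_*$ with $T\le J_1/2$. Then $s=\max(T,\Delta_0)\to0$, and the value $\xi_*$ of $\xi$ at the saddles also tends to zero. We have $K\le|\xi|+4s$. The logarithmic density of states, integrated over $s\le|\xi|\le\sqrt s$, gives
$$\langle1/K\rangle\ge c\,\ln(1/s)\,\ln\frac1{\sqrt s+|\xi_*|}.$$

Outside any fixed neighborhood of the saddles, the Fermi surface is regular and the zeros of $\eta$ on it are simple. Since $K\ge\max(2T,E)$, that region contributes only $O(\ln(1/s))$.

The normalized weight $1/K$ therefore concentrates at the saddles, where $\eta^2=4$ and $\gamma=\sin k_x=\sin k_y=0$. Hence $\Lambda_s/\Lambda_d$ and $\Lambda_p/\Lambda_d$ tend to zero, and (5) follows from $J_1\Lambda_d\le1$. Pairing does occur, because at $\Delta_0=0$ the integral $\Lambda_d$ diverges as $T\to0$.

*ii) Low doping.* Let $J_1=J_2$ and put $\bar t=t\delta+J_1\chi$. Regard $\bar t>0$ as a given small parameter, with $0\le\Delta_0\le\bar t$. Solve (3), with $J_1\Lambda_d=1$, for $(T,\delta,\mu_f)$. At $\bar t=0$ the solution is $(J_1/2,0,0)$ and the Jacobian is non-singular, so the implicit function theorem applies.

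Using $1/K=1/2T-E^2/24T^3+O(E^4)$, the first two equations of (3) become
$$\mu_f=-2T\delta+O(\bar t^{\,3}),\qquad t\delta=J_1\bar t\,(\Lambda_d-\Lambda_s)+O\big((|\delta|+|\mu_f|)\,\bar t^{\,2}\big).$$
Hence $\delta$ and $\mu_f$ are $O(\bar t^{\,3})$, and $E^2=4\bar t^{\,2}\gamma^2+\Delta_0^2\eta^2+O(\bar t^{\,4})$.

The required averages are $\langle\gamma^4\rangle=\langle\eta^4\rangle=\frac94$ and $\langle\gamma^2\eta^2\rangle=\frac14$. The average of $\sin^2k_x+\sin^2k_y$ times either $\gamma^2$ or $\eta^2$ is $\frac34$. Up to $O(\bar t^{\,4})$,
$$\Lambda_d-\Lambda_s=\frac{8\bar t^{\,2}-2\Delta_0^2}{24T^3},\qquad\Lambda_d-\Lambda_p=\frac{2\bar t^{\,2}-\frac32\Delta_0^2}{24T^3}.$$
Both are positive, and so is $\delta$. This two-parameter family of solutions obeys (5), and extends from the onset line $\Delta_0=0$ into the paired phase.

## References

[1] B. Normand, H. Kohno and H. Fukuyama, arXiv:cond-mat/9502021.

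[2] C. Thomsen *et al.*, Phys. Rev. B **37**, 9860 (1988); E. Altendorf *et al.*, Phys. Rev. B **47**, 8140 (1993).

[3] R. Zeyher and G. Zwicknagl, Z. Phys. B **78**, 175 (1990); T. P. Devereaux, A. Virosztek and A. Zawadowski, arXiv:cond-mat/9408082.

[4] G. Kotliar and J. Liu, Phys. Rev. B **38**, 5142 (1988); Y. Suzumura, Y. Hasegawa and H. Fukuyama, J. Phys. Soc. Jpn. **57**, 2768 (1988).

[5] P. A. Lee and N. Nagaosa, arXiv:cond-mat/0211699.

[6] S. Ishihara and N. Nagaosa, arXiv:cond-mat/0311200.

[7] R. Zeyher and A. Greco, arXiv:cond-mat/0210101.

[8] H. Yamase and R. Zeyher, arXiv:1010.0296.

[9] S. Sachdev and N. Read, Int. J. Mod. Phys. B **5**, 219 (1991); M. Vojta, Y. Zhang and S. Sachdev, arXiv:cond-mat/0003163.

[10] O. Rösch and O. Gunnarsson, arXiv:cond-mat/0407064.

[11] P. W. Anderson, Phys. Rev. **112**, 1900 (1958); A. Bardasis and J. R. Schrieffer, Phys. Rev. **121**, 1050 (1961).

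[12] P. A. Fleury and R. Loudon, Phys. Rev. **166**, 514 (1968).

[13] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

[14] R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012). For convexity in the square of a one-body operator, see also T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

[15] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, arXiv:1612.03303.

[16] E. Størmer, J. Funct. Anal. **3**, 48 (1969); M. Fannes, H. Spohn and A. Verbeure, J. Math. Phys. **21**, 355 (1980); G. A. Raggio and R. F. Werner, Helv. Phys. Acta **62**, 980 (1989).

[17] K. Hepp and E. H. Lieb, Helv. Phys. Acta **46**, 573 (1973); N. G. Duffield and R. F. Werner, Rev. Math. Phys. **4**, 383 (1992).
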